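\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cc}{\mathfrak{c}_2}

\title{Quasibundles via Chow forms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction.}

All schemes below are noetherian over an algebraically closed field $k$ of any
characteristic, and $\pi: X \to S$ is a smooth projective family of surfaces.
In \cite{Ba1} Baranovsky enlarged the functor $Bun(r,d)$ of rank $r$ bundles
with $c_2 = d$ to a functor $QBun(r,d)$ of \textit{quasibundles}, a functorial
form of the Uhlenbeck compactification. His main result consists of three
assertions, Propositions 7, 8 and 9 of \cite{Ba1}: the bundles form an open
subfunctor; the existence part of the valuative criterion holds; and a
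quasibundle over a field is a bundle together with an effective zero cycle.

We give short proofs of the second and third assertions in full generality.
We obtain the first only over reduced bases. This cannot be improved: as
stated in \cite{Ba1}, the first assertion is false.

\begin{theorem}\label{main}
(a) For any field $\mathbb{K}$ over $S$ there is a natural bijection on
isomorphism classes
$$
|QBun(r,d)(\mathbb{K})| = \coprod_{n \geq 0} |Bun(r,d-n)(\mathbb{K})|
\times \Gamma^n(X/S)(\mathbb{K}).
$$

(b) If $\mathbb{O}$ is a discrete valuation ring over $S$ with fraction field
$\mathbb{K}$, every quasibundle over $\mathbb{K}$ extends to $\mathbb{O}$.

(c) For a quasibundle over $T$ there is a locally closed subscheme
$T_0 \subset T$ such that the pullback under $T' \to T$ is a bundle exactly
when $T' \to T$ factors through $T_0$. The underlying set of $T_0$ is open.
In particular, $T_0$ is an open subscheme if $T$ is reduced.

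(d) For $QBun(4,1)$ on $\mathbb{P}^2$ there is a quasibundle over
$T = Spec\,k[\varepsilon]/(\varepsilon^2)$ for which $T_0$ is the reduced point.
\end{theorem}

The simplification comes from replacing the functors between Picard categories,
which enter the definition of a quasibundle, by functions. A trivially
localized functor is determined by one rational function on each large linear
system, its \textit{Chow form}, and it comes from an effective cycle exactly
when these functions are polynomials. By Hartogs' principle, this can be
checked away from codimension two.

\bigskip
\noindent
Section 2 recalls the definitions. Section 3 proves the criterion just
described and applies it twice. In Section 4 we deduce the theorem.

\bigskip
\noindent
Let us compare this with earlier work. The proofs in \cite{Ba1} rely on the
classification of norm functors in \cite{Ba2} and on Langton's extension of
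sheaves, and the treatment of effectiveness there uses the acyclicity of the
Buchsbaum--Rim complex and the divisor construction of \cite{KM}. We need none
of these. Chow forms are classical, and appear in this setting in Section 5 of
\cite{Ba2} and Section 4.1 of \cite{Ba1}. The description of cycles by norms is
that of Roby and Rydh, cf. \cite{Ro}, \cite{Ry}. From the proofs of
Propositions 4 and 5 of \cite{Ba1} we borrow two ideas: to choose sections
which are independent at the bad points, and to apply Riemann--Roch to a
presentation of the dual bundle. The use of flattening in (c) is an elementary
case of the theme of \cite{Ko}. The projection to a line in
Proposition~\ref{tf} was suggested by the quasimaps of \cite{FGK}, \cite{BFG}
and Section 4.5 of \cite{Ba1}.

Two steps of \cite{Ba1} fail over non-reduced bases. The proof of openness
deduces local freeness from constancy of rank at points. The proof of
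completeness relies on Section 5.4, where effectiveness is tested on fibers
only. Proposition~\ref{tf} replaces the latter step, and so also establishes
the Gieseker-to-Uhlenbeck morphism. We do not discuss principal bundles.

\bigskip
\noindent
Two standard facts will be used repeatedly.

\medskip
\noindent
(H) Let $Y^\circ$ be open in a smooth $S$-scheme $Y$. A morphism from a
coherent sheaf to a vector bundle on $Y^\circ$ has at most one extension to
$Y$ if $Y^\circ$ is dense in each fiber. It has exactly one if the complement
has codimension $\geq 2$ in each fiber. (Both sheaves are given on $Y$.)

\medskip
\noindent
(F) A morphism of $S$-flat coherent sheaves which is injective on each fiber
is injective, with $S$-flat cokernel.

\section{Localized multiplicative functors}

This section recalls the constructions needed to define $QBun(r,d)$. We write
$\lambda = \det R\pi_*$ for the determinant of cohomology of \cite{KM},
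extended to virtual objects as in \cite{De}.

A \textit{multiplicative functor} $N$ of degree $d$ assigns to each line bundle
$L$ on $X_T$ a line bundle $N(L)$ on $T$. It is compatible with isomorphisms,
base change and tensor products, and restricts to the $d$-th power on bundles
pulled back from $T$. In particular, a scalar $c$ acts on $N(L)$ by $c^d$.

Let $Z \subset X$ be closed and finite over $S$, and put $U = X \setminus Z$.
Call a section $\phi$ of $L$ \textit{admissible} if its zero scheme $C$ is a
relative divisor disjoint from $Z$. This is an open condition on $T$, and
locally on $T$ a sufficiently ample $L$ has admissible sections. Let $E$ be a
rank $r$ bundle on $U$, let $D$ be a line bundle on $X$ extending $\det E$, and
put
$$
B_E = \cO^{r-1} - E + D.
$$

\noindent
\textbf{Definition.} An \textit{$E$-localization} of $N$ at $Z$ is a family of
isomorphisms $a_\phi: \lambda(B_E|_C) \to N(L)$, for admissible $\phi$, which
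is natural in $(T,L,\phi)$ and multiplicative in $\phi$.

\medskip
\noindent
Since $B_{\cO} = 0$, an $\cO$-localization is a family of generators
$a_\phi \in N(L)$ with $a_{\phi\phi'} = a_\phi a_{\phi'}$. The quotient of two
$E$-localized functors is $\cO$-localized. The set $Z$ may always be enlarged.

\subsection{Zero cycles.}

Effective zero cycles of degree $n$ are sections $\xi$ of the scheme of divided
powers $\Gamma^n(X/S)$, which is proper over $S$. Suppose $S = Spec(A)$ and
$V \subset X$ is open and affine. By the universal property of divided powers,
cf. \cite{Ro}, \cite{Ry}, cycles supported in $V$ are the same as systems of maps
$$
Nm_\xi: \cO(V) \otimes_A A' \to A'
$$
which are natural in the $A$-algebra $A'$, multiplicative, unital and
homogeneous of degree $n$. Over an algebraically closed field, $Nm_\xi(u)$ is
the product of the values of $u$ at the points of $\xi$. The functor
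$N_\xi(L) = \xi^*\Gamma^n(L)$ is $\cO$-localized at the support of $\xi$, with
$a_\phi/a_{\phi'} = Nm_\xi(\phi/\phi')$, and
$N_{\xi+\xi'} \simeq N_\xi \otimes N_{\xi'}$.

\subsection{Second Chern class.}

If $E$ is a bundle on all of $X$, the formula
\begin{equation}\label{c2}
\cc^E(L) = \lambda\big((\cO - L^{-1}) \otimes B_E\big)
\end{equation}
defines a multiplicative functor of degree $c_2(E)$, cf. \cite{El}, \cite{Ba1}.
It is $E$-localized by the sequence $0 \to L^{-1} \to \cO \to \cO_C \to 0$.
The same holds for an $S$-flat coherent sheaf $E$ with torsion free fibers,
with $D = \det E$ and any $Z$ containing its singular locus. Indeed, locally on
$S$ there is a resolution $0 \to E_1 \to E_0 \to E \to 0$ by bundles, and
$B_E = B_{E_0} - B_{E_1} - B_{D \oplus \det E_1}$. By Lemma~\ref{chow}(a) below
the resulting localized functor is independent of the resolution.

\subsection{Twists by a line bundle.}

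Twisting rests on a construction from Section 7 of \cite{De}, see also
\cite{El}, \cite{EF}. Let $B$ be a virtual bundle of rank zero with trivialized
determinant on a relative curve $C$. For a finite flat divisor
$\Delta \subset C$, the line bundle $\lambda(B|_\Delta)$ is the norm of
$\det B$, hence trivial. This gives an isomorphism
$\tau_C: \lambda(B) \simeq \lambda(B \otimes M)$ for $M = \cO(\Delta)$. It
depends only on $M$ and extends multiplicatively to all line bundles. (It also
provides the product on the lines $\lambda(B_E|_C)$ that is implicit in the
definition above.)

Put $E' = \cO^{r-1} \oplus D$. Since $B_{E(M)} = B_E \otimes M + B_{E'(M)}$,
the isomorphisms $\tau_C$ turn an $E$-localization of $N$ into an
$E(M)$-localization of
$$
N^{(M)} = N \otimes \cc^{E'(M)}.
$$
The second factor is the one denoted $c(\det E, M)$ in \cite{Ba1}. For $E$ as
in Section 2.2 we have, as localized functors,
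\begin{equation}\label{twist}
(\cc^E)^{(M)} \simeq \cc^{E(M)}.
\end{equation}
To see this it suffices, by Lemma~\ref{chow}(a), to check that for two
admissible curves $C, C'$ of the same $L$ the isomorphisms $\tau_C, \tau_{C'}$
come from a single isomorphism between $\lambda((\cO - L^{-1}) \otimes B)$ and
$\lambda((\cO - L^{-1}) \otimes B \otimes M)$. Here $B$ is $B_E$ or a twist of
it. Writing $M$ as a difference, we may assume $M = \cO(H)$ for a relative
curve $H \subset U$ meeting $C$ and $C'$ properly. The quotient of the two
lines is then $\lambda((\cO - L^{-1}) \otimes B \otimes M|_H)$, which is
trivialized by $\tau_H$. This trivialization can be computed on $C \cap H$ or
on $C' \cap H$, so it induces both $\tau_C$ and $\tau_{C'}$.

\subsection{Quasibundles.}

Let $M$ be relatively ample on $X_T$, and let $\psi: \cO^{r-1} \to E_T(M)$ be a
morphism \textit{on $U_T$}. Assume that the union $Z_\psi$ of $Z_T$ and the
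degeneracy locus of $\psi$ is finite over $T$. Away from $Z_\psi$ the sequence
$$
0 \to \cO^{r-1} \stackrel{\psi}{\longrightarrow} E_T(M)
\stackrel{\wedge\psi}{\longrightarrow} \det E_T(M) \to 0
$$
is exact. Hence $\psi$ turns an $E$-localization of $N$ into an
$\cO$-localization of $N^{(M)}$ at $Z_\psi$.

\medskip
\noindent
\textbf{Definition.} The $E$-localization is \textit{effective} if, for all
such $T, M, \psi$, this $\cO$-localized functor is isomorphic to $N_\xi$ for an
effective cycle $\xi$ supported in $Z_\psi$. A \textit{quasibundle} is a
quadruple $(Z,E,N,D)$ with an effective $E$-localization of $N$ at $Z$; those
with $\deg N = d$ form $QBun(r,d)$. An isomorphism of quasibundles is a pair of
isomorphisms, of the bundles and of the localized functors, given after
enlarging both finite sets to a common one.

\section{Effectiveness via Chow forms}

\subsection{The criterion.}

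Let $N$ be $\cO$-localized at $Z$, of degree $n$. Working locally, assume that
$S = Spec(A)$, and choose an admissible section $\ell$ of a relatively very
ample bundle $\cO(1)$. Then $V = \{\ell \neq 0\}$ is an affine neighborhood of
$Z$. For $m \gg 0$ let $H_m \to S$ be the vector bundle of sections of $\cO(m)$,
and let $H_m^Z$ be the open subset of sections admissible for $Z$. It is dense
in each fiber.

\medskip
\noindent
\textbf{Definition.} The \textit{Chow form} of $N$ is the invertible function
$$
R_m(\phi) = a_\phi / a_{\ell^m}
$$
on $H_m^Z$. For example, the Chow form of $N_\xi$ is $Nm_\xi(\phi/\ell^m)$.

\begin{lemma}\label{chow}
(a) The forms $R_m$, $m \gg 0$, determine the localized functor $N$ up to a
unique isomorphism.

(b) One has $N \simeq N_\xi$ for an effective cycle $\xi$ supported in $Z$ if
and only if $R_m$ is regular on $H_m$ for $m \gg 0$. The cycle $\xi$ is unique.

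(c) In (b) it is enough that $R_m$ be regular on $H_m^W$, for some closed
$W \subset X$ which is finite over $S$ and disjoint from $Z$.
\end{lemma}
\textit{Proof.} (a) Passing to a quotient, assume $R_m = 1$. Let $\phi, \phi'$
be admissible sections of $L$, and locally choose an admissible section $\chi$
of $L^{-1}(m)$. Then $a_\phi a_\chi = a_{\ell^m} = a_{\phi'} a_\chi$, so the
generator $e_L = a_\phi$ does not depend on $\phi$. For arbitrary $L$ set
$e_L = e_{L(m)}/e_{\cO(m)}$, locally on the base, with $m \gg 0$. These
generators are independent of $m$, natural and multiplicative. They give the
only trivialization of $N$ compatible with the localization.

(b) Necessity and uniqueness follow from the formula for the Chow form of
$N_\xi$, as every function on $V_{A'}$ has the form $\phi/\ell^m$. Conversely,
suppose the $R_m$ are regular. The identities
$$
R_m(\ell^m) = 1, \qquad R_m(c\phi) = c^n R_m(\phi), \qquad
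R_{m+m'}(\phi\phi') = R_m(\phi) R_{m'}(\phi')
$$
hold for admissible sections and invertible $c$, hence everywhere by (H). So
$\phi/\ell^m \mapsto R_m(\phi)$ is well defined and equals $Nm_\xi$ for an
effective cycle $\xi$ in $V$. A geometric point outside $Z$ is a zero of some
admissible $\phi$, and $R_m(\phi) \neq 0$, so it is not in the support of $\xi$.
By (a), $N \simeq N_\xi$.

(c) A section outside $H_m^Z \cup H_m^W$ vanishes either on a component of the
fiber, or at a point of $Z$ and at a point of $W$. Such sections have
codimension $\geq 2$ in each fiber of $H_m$, so (H) applies. $\square$

\medskip
\noindent
By the uniqueness statements, cycles and isomorphisms obtained locally on $S$
will always glue.

\subsection{Splitting off the cycle.}

\begin{prop}\label{split}
Let $(Z,E,N,D)$ be a quasibundle such that $E$ extends to a bundle $F$ on $X$.
Then $N \simeq \cc^F \otimes N_\xi$, as localized functors, for a unique
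effective cycle $\xi$ supported in $Z$.
\end{prop}
\textit{Proof.} Work near a point $s \in S$, and take an ample $M$ such that
$F(M)$ is globally generated. Matrices of size $r \times (r-1)$ of non-maximal
rank have codimension two. So a general $\psi: \cO^{r-1} \to F(M)$ degenerates
on a set $W$ whose fiber over $s$ is finite and misses $Z$. After shrinking
$S$, the set $W$ is finite over $S$ and disjoint from $Z$. Choose $\ell$
admissible for $Z \cup W$.

The Chow form of $N \otimes (\cc^F)^{-1}$ equals $R'_m/R''_m$, where $R'_m$ and
$R''_m$ are the Chow forms of $N^{(M)}$ and $(\cc^F)^{(M)}$, both localized by
$\psi$. The numerator is regular by effectiveness. The denominator is
invertible on $H_m^W$, because $(\cc^F)^{(M)}$ is already localized at $W$.
Apply Lemma~\ref{chow}(c). $\square$

\subsection{Torsion free sheaves.}

\begin{prop}\label{tf}
Let $E$ be an $S$-flat coherent sheaf with torsion free fibers of rank $r$,
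locally free outside $Z$. Then the $E$-localization of $\cc^E$ at $Z$ is
effective.
\end{prop}
\textit{Proof.} The hypotheses survive base change and twisting. By
\eqref{twist} it is therefore enough to consider a morphism
$\psi: \cO^{r-1} \to E|_U$, and we may take $Z = Z_\psi$. We work locally on $S$.

Choose $\sigma: E \to G = \cO(b)^{r-1}$, with $b \gg 0$, such that $\sigma\psi$
is invertible at the generic points of the fibers. By (H) the morphisms
$\sigma\psi$ and $\wedge\psi$ extend to $X$. Set
$$
P = Coker(\sigma\psi: \cO^{r-1} \to G), \qquad
Q = Coker\big((\sigma, \wedge\psi): E \to G \oplus D\big).
$$
Both morphisms are injective on fibers, so $P$ and $Q$ are flat by (F), and
$B_E = Q - P$. The fibers of $P$ have resolutions of length one, hence no
zero-dimensional subsheaves. On $U$ there is an exact sequence of complexes
$$
0 \to (\cO^{r-1} \to E \to D) \to (G \to G \oplus D \to D)
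\to (P \to Q \to 0) \to 0
$$
whose middle term is split exact. Thus the natural map $g: G \to Q$ factors on
$U$ through an isomorphism $\iota: P \to Q$. Moreover, $\psi$ and $\iota$ give
the same trivialization of $\lambda(B_E|_C)$ on an admissible curve $C$.

Let $Y \supset Z$ be a closed subscheme, with fibers of dimension $\leq 1$, over
which $P$ and $Q$ are modules. Choose $\ell$ so that $W = Y \cap \{\ell = 0\}$
is finite over $S$. Change the base to an affine open $Spec(A') \subset H_m^W$,
and let $\phi$ be the tautological section. Then $u = \phi/\ell^m$ defines a
finite morphism $u: Y \to \mathbb{P}^1_{A'}$, with $u(Z) \subset \mathbb{A}^1_{A'}$.
The sheaf $u_*P$ is flat over $A'$ with torsion free fibers, so it is a vector
bundle.

In particular $P(V)$ is a projective $A'[u]$-module, and the surjection
$G(V) \to P(V)$ has an $A'[u]$-linear section. Composing it with $g$ gives a
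map $P(V) \to Q(V)$ which agrees with $\iota$ outside $u(Z)$. We have thus
extended $u_*\iota$ to a morphism
$$
\theta: u_*P \to u_*Q
$$
on all of $\mathbb{P}^1_{A'}$. It is injective on fibers, so by (F) its cokernel
$\mathcal{A}$ is a finite projective $A'$-module, supported in $u(Z)$.

By \eqref{c2} and the projection formula,
$\cc^E(\cO(m)) \simeq \lambda((\cO - \cO(-1)) \otimes \mathcal{A})$, computed on
$\mathbb{P}^1$. Where $\phi$ is admissible, $\theta$ equals $u_*\iota$ near $0$
and $\infty$. So $a_\phi$ and $a_{\ell^m}$ are the determinants of the maps
$\mathcal{A}(-1) \to \mathcal{A}$ given by the two homogeneous coordinates.
Hence
\begin{equation}\label{det}
R_m(\phi) = \det(u \mid \mathcal{A}).
\end{equation}
The right hand side is regular on $Spec(A')$, and Lemma~\ref{chow}(c) finishes
the proof. $\square$

\bigskip
\noindent
\textbf{Remarks.} (1) If $\psi$ extends to $X$, then $g$ factors through $P$
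everywhere, and $\mathcal{A}$ is the direct image of $Coker(\wedge\psi: E \to D)$.
So this cokernel is flat over $S$, and by \eqref{det} the norm of the cycle is
the determinant on it.

(2) The proposition says that $E \mapsto (Z,E,\cc^E,\det E)$ maps the Gieseker
functor to $QBun(r,d)$. On $Bun(r,d)$ this map is fully faithful, by (H) and
Lemma~\ref{chow}(a).

(3) Effectiveness cannot be tested on fibers. If $p$ is a non-constant first
order deformation of a point $o$, then $N_p \otimes N_o^{-1}$ is trivial on the
closed fiber, but its Chow form $u(p)/u(o)$ has a pole.

\section{The Uhlenbeck functor}

\subsection{Points over a field and completeness.}

\textit{Proof of Theorem~\ref{main}(a).} A bundle $F$ and an effective cycle
$\xi$ give the functor $\cc^F \otimes N_\xi$. Its localization is effective by
Proposition~\ref{tf}, since a sum of effective cycles is effective. Conversely,
over a field $E$ extends uniquely to a bundle $F$, because reflexive sheaves on
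a smooth surface are locally free. Proposition~\ref{split} then provides $\xi$,
of degree $d - c_2(F)$. Isomorphic quasibundles give isomorphic $F$ by (H), and
the same $\xi$ by Lemma~\ref{chow}(b). $\square$

\bigskip
\noindent
\textit{Proof of Theorem~\ref{main}(b).} Represent the quasibundle by
$(F,\xi)$. By properness $\xi$ extends to a cycle $\bar{\xi}$ over $\mathbb{O}$.
Extend $F^\vee$ to a coherent sheaf on $X_{\mathbb{O}}$, write this as the
cokernel of a map of bundles $G_1 \to G_0$, and put
$\bar{F} = Ker(G_0^\vee \to G_1^\vee)$. Both $\bar{F}$ and $G_0^\vee/\bar{F}$ are
torsion free over $\mathbb{O}$, hence flat. So the fibers of $\bar{F}$ embed in
bundles and are torsion free. By Proposition~\ref{tf}, the sheaf $\bar{F}$ and
the functor $\cc^{\bar{F}} \otimes N_{\bar{\xi}}$ define the required extension.
$\square$

\subsection{The locus of bundles.}

We use the flattening stratification, cf. \cite{Mu}, \cite{Ni}. For a coherent
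sheaf $\mathcal{C}$ on a projective $T$-scheme and a polynomial $h$, there is a
locally closed subscheme $T_h$ such that $T' \to T$ factors through $T_h$ exactly
when $\mathcal{C}_{T'}$ is flat with Hilbert polynomial $h$. Finitely many $T_h$
are nonempty, and the closure of $T_h$ meets only those $T_{h'}$ with
$h'(m) \geq h(m)$ for $m \gg 0$.

\medskip
\noindent
\textit{Proof of Theorem~\ref{main}(c).} We may assume $T$ affine and connected.
Write a coherent extension of $E^\vee$ as the cokernel of a map of bundles
$G_1 \to G_0$. Let $\alpha: G_0^\vee \to G_1^\vee$ be the dual map and
$\mathcal{C} = Coker(\alpha)$. By (H), after any base change $Ker(\alpha_{T'})$ is
the direct image of $E_{T'}$ from $U_{T'}$. In particular, for $t \in T$ it is the
bundle $F_t$ extending $E_t$.

We claim that $E_{T'}$ extends to a bundle if and only if $\mathcal{C}_{T'}$ is
flat. If $\mathcal{C}_{T'}$ is flat, then $Ker(\alpha_{T'})$ is flat and its
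fibers are the $F_t$, so it is locally free. If $E_{T'}$ extends to a bundle $F$,
then $0 \to F \to G_0^\vee \to G_1^\vee$ is exact on each fiber, and (F), applied
twice, shows that $\mathcal{C}_{T'}$ is flat.

Riemann--Roch gives
$\chi(F_t(m)) = \chi((\cO^{r-1} \oplus D_t)(m)) - c_2(F_t)$. Hence
$$
\chi(\mathcal{C}_t(m)) = h(m) + d - c_2(F_t)
$$
for a polynomial $h$ independent of $t$. By (a) we have $d - c_2(F_t) \geq 0$, so
the underlying set of $T_0 := T_h$ is open. A morphism $T' \to T$ factors through
$T_0$ exactly when $E_{T'}$ extends to a bundle $F$ with $c_2 = d$. In that case
the cycle of Proposition~\ref{split} has degree zero, and
$N_{T'} \simeq \cc^F$. $\square$

\subsection{Failure of openness over the dual numbers.}

\textit{Proof of Theorem~\ref{main}(d).} Let
$S = Spec\,k[\varepsilon]/(\varepsilon^2)$ and $X = \mathbb{P}^2_S$, with
coordinates $x,y,z$. Let $Z$ be the constant section $o = (0:0:1)$. Put
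$$
\cE_1 = Coker\big((x,y,\varepsilon z): \cO(-1) \to \cO^3\big), \qquad
\cE = \cE_1 \oplus \cE_1,
$$
$$
E = \cE|_U, \qquad N = \cc^{\cE} \otimes N_{2o}^{-1}.
$$
The sheaf $\cE$ is flat. Its closed fiber $(I_o(1) \oplus \cO)^2$ is a subsheaf
of $F = (\cO(1) \oplus \cO)^2$ with quotient $k(o)^2$. So on the closed fiber $N$
is $\cc^F$, of degree $1$. We must show that $E$ does not extend to a bundle and
that the localization of $N$ is effective.

\medskip
\noindent
\textit{Sections of $E$.} Let $T = Spec(A)$ be a scheme over $S$ and $n \geq 1$.
There is an exact sequence
$$
H^0(U_T,\cO(n))^3 \to H^0(U_T,\cE_1(n)) \to H^1(U_T,\cO(n-1))
\to H^1(U_T,\cO(n))^3.
$$
The third term has an $A$-basis of monomials $z^l/x^iy^j$ with $i,j \geq 1$.
The kernel of the last arrow thus consists of the classes $cz^{n+1}/xy$ with
$\varepsilon c = 0$. Such a class comes from the section $s_c$ equal to
$cz^{n+1}(1/y,0,0)$ for $y \neq 0$ and to $-cz^{n+1}(0,1/x,0)$ for $x \neq 0$.
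So every section of $\cE_1(n)$ on $U_T$ is a triple of forms of degree $n$ plus
some $s_c$.

For $T = S$, the equation $\varepsilon c = 0$ makes $c$ vanish on the closed
fiber. Hence every section of $E(n)$ restricts to a section of the proper
subsheaf $(I_o(1) \oplus \cO)^2(n)$ of $F(n)$. If $E$ extended to a bundle, these
restrictions would generate $F(n)$ for $n \gg 0$. So it does not extend.

\medskip
\noindent
\textit{Effectiveness.} By the above, locally on its base any
$\psi: \cO^3 \to E(n)$ is given by a $6 \times 3$ matrix of forms, with
coefficients $b_j$, and six scalars $c_i$ killed by $\varepsilon$. It suffices to
treat the universal case. Thus $T$ is the open subset where $Z_\psi$ is finite
in the spectrum of
$$
\Lambda = k[\varepsilon, b_j, c_i]/(\varepsilon^2, \varepsilon c_1, \ldots,
\varepsilon c_6).
$$
Let $\xi$ be the cycle attached to $(\cE,\psi)$ by Proposition~\ref{tf}. Write
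$u = \phi/\ell^m = t + v$, where $t = u(o)$ and $v(o) = 0$. The Chow form to be
examined is $Nm_\xi(t+v)/t^2$. By Lemma~\ref{chow}(b) we need the coefficients of
$1$ and $t$ in $Nm_\xi(t+v)$ to vanish. They are functions on a scheme flat over
$\Lambda$, and $(\varepsilon) \cap (c_1, \ldots, c_6) = 0$ in $\Lambda$. So we may
check this separately for $\varepsilon = 0$ and for $c_1 = \ldots = c_6 = 0$.

For $\varepsilon = 0$ we have $N = \cc^F$, which is effective by
Proposition~\ref{tf}.

For $c_1 = \ldots = c_6 = 0$ the morphism $\psi$ extends to $X_T$. By Remark (1),
$Nm_\xi$ is then the norm of a finite flat subscheme $W \subset X_T$, defined by
the maximal minors of a $6 \times 5$ matrix. Its columns are the three columns of
$\psi$ and the two relations of $\cE$. The entries of the last two columns lie in
$(x,y,\varepsilon)$, so near $o$
$$
I_W \subset (x,y,\varepsilon)^2 = I_o^2 + \varepsilon I_o.
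$$
Hence $W$ contains $o$. The ideal $J = I_o/I_W$ is locally free over $\cO_T$, and
$$
Nm_\xi(t+v) = t \cdot \det(t + v \mid J).
$$
Now $J$ surjects onto
$I_o/(I_o^2 + \varepsilon I_o) \simeq (\cO_T/\varepsilon)^2$, on which $v$ acts by
zero. In a suitable local basis of $J$, two rows of the matrix of $v$ are
therefore divisible by $\varepsilon$. So $\det(v \mid J) = 0$, and $t^2$ divides
$Nm_\xi(t+v)$. $\square$

\bigskip
\noindent
\textbf{Remark.} Openness can be restored by restricting to those quasibundles
for which $T_0$ is an open subscheme. By (c) they form a subfunctor which contains
$Bun(r,d)$ as an open subfunctor and includes all families over reduced bases. In
particular (a) and (b) remain true for it.

\end{document}
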